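\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\D}{{\rm d}}
\renewcommand{\div}{\mathop{\mathrm{div}}}
\newcommand{\curl}{\mathop{\mathrm{curl}}}
\newcommand{\loc}{\mathrm{loc}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\QED}{\mbox{}\hfill$\Box$}

\begin{document}

\title{An elementary proof of the global stability of small Oseen
vortices in two-dimensional exterior domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Navier-Stokes equations outside a planar obstacle, with
no-slip boundary conditions. Gallay and Maekawa proved that an Oseen
vortex with small circulation attracts, at an algebraic rate, all its
perturbations in $L^2\cap L^q$, $1<q<2$, and that the smallness condition
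does not depend on the obstacle. We give a short proof of this theorem
by energy estimates alone, with no Stokes operator and no theory of small
solutions. Both the convergence and its rate follow from one differential
inequality, which involves the time integral of the momentum flux.
The argument gives an explicit condition on the circulation and also
covers the case $q=2$.
\end{abstract}

\section{Introduction}\label{sec1}

Let $\Omega\subset\R^2$ be a connected open set whose complement is compact
and whose boundary is smooth. The velocity $u$ and the pressure $p$ of an
incompressible fluid of unit viscosity, which fills this exterior domain
and adheres to its boundary, satisfy
\begin{equation}\label{NS}
  \partial_t u+(u\cdot\nabla)u \,=\, \Delta u-\nabla p~,\quad
  \div u \,=\, 0~,\quad u|_{\partial\Omega} \,=\, 0~,\quad
  u|_{t=0} \,=\, u_0~.
\end{equation}
We write $C^\infty_{c,\sigma}(\Omega)$ for the space of smooth divergence-free
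fields with compact support in $\Omega$. Its closures in $L^2$ and in $H^1$ are
denoted by $L^2_\sigma(\Omega)$ and $V$.

Solutions with data in $L^2_\sigma(\Omega)$ tend to zero as $t\to\infty$
\cite{Ma}, and they do so at an algebraic rate if the data also belong to $L^q$
for some $q<2$ \cite{BM,KO}. A flow with nonzero circulation $\alpha$ at
infinity has infinite energy and behaves differently. The model example
is the {\it Lamb-Oseen vortex} $\alpha\Theta$, where
\begin{equation}\label{Theta}
  \Theta(x,t) \,=\, \frac{x^\perp}{2\pi|x|^2}
  \Bigl(1-e^{-\frac{|x|^2}{4(1+t)}}\Bigr)~,\qquad x^\perp=(-x_2,x_1)~.
\end{equation}
In the whole plane, every solution with integrable vorticity approaches one of
these vortices. This theorem of Gallay and Wayne \cite{GW} was preceded by
results under smallness assumptions, due to Giga and Kambe \cite{GK} and to
Carpio \cite{Ca}.

To adapt the vortex to the domain, take a smooth radial function
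$\chi:\R^2\to[0,1]$ which vanishes near $\R^2\setminus\Omega$ and equals $1$
outside some disk. We are interested in the initial data
\begin{equation}\label{init}
  u_0 \,=\, \alpha\chi\Theta(\cdot,0)+v_0~,\qquad
  \alpha\in\R~,\quad v_0\in L^2_\sigma(\Omega)~.
\end{equation}
The Cauchy problem for such data is globally well-posed \cite{KY}. As usual,
the {\it solution} is understood to be the field $u$ for which
\[
  v \,:=\, u-\alpha\chi\Theta \,\in\, X \,:=\,
  C^0([0,\infty);L^2_\sigma(\Omega))\cap L^2_\loc([0,\infty);V)~,
\]
and which satisfies \eqref{NS} when tested against $C^\infty_{c,\sigma}(\Omega)$.
Existence and uniqueness in this class follow from the classical
two-dimensional theory \cite[Chapter~III]{Te}, because the equation for $v$
differs from \eqref{NS} only by linear terms with bounded coefficients and a
smooth, compactly supported force. We use no further information on $u$.

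Iftimie, Karch, and Lacave \cite{IKL} showed, for a connected obstacle, that $u$
is asymptotic to $\alpha\Theta$ when $|\alpha|$ lies below a threshold depending
on $\Omega$ and $v_0$. For slightly more localized perturbations, Gallay and
Maekawa removed both dependences.

\begin{thm}\label{GMthm} {\rm\cite[Theorem~1.2]{GM}}
For each $q\in(1,2)$ there is a number $\epsilon(q)>0$ with the following
property. If $\Omega$ is any smooth exterior domain, $|\alpha|\le\epsilon(q)$,
and $v_0\in L^2_\sigma(\Omega)\cap L^q(\Omega)^2$, then the solution of
\eqref{NS}, \eqref{init} satisfies, with $\mu=1/q-1/2$,
\[
  \|u(t)-\alpha\Theta(t)\|_{L^2(\Omega)}
  +t^{1/2}\|\nabla u(t)-\alpha\nabla\Theta(t)\|_{L^2(\Omega)}
  \,=\, \OO(t^{-\mu})~,\qquad t\to\infty~.
\]
\end{thm}

The purpose of this paper is to give a simpler proof of Theorem~\ref{GMthm}.
At no extra cost, we obtain the following more precise statement.

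\begin{thm}\label{main}
Let $q\in(1,2]$ and $\mu=1/q-1/2$. If $\Omega$ is any smooth exterior domain,
if $\alpha^2\le 1-2\mu$, and if $v_0\in L^2_\sigma(\Omega)\cap L^q(\Omega)^2$,
then the solution of \eqref{NS}, \eqref{init} satisfies
\begin{equation}\label{conv}
  \|u(t)-\alpha\Theta(t)\|_{L^2(\Omega)}
  +t^{1/2}\|\nabla u(t)-\alpha\nabla\Theta(t)\|_{L^2(\Omega)}
  \,=\, o(t^{-\mu})~,\qquad t\to\infty~.
\end{equation}
In particular, Theorem~\ref{GMthm} holds with $\epsilon(q)=\sqrt{2-2/q}$.
\end{thm}

The proof in \cite{GM} has three stages. The first one is a logarithmic energy
estimate. The second one is a bound on $A^{-\mu}v$, where $A$ is the Stokes
operator. It requires results of \cite{BM,KO} on the range of $A^\mu$, as well
as the persistence of the condition $v\in L^q$, and it gives decay with a loss
in the exponent. The third stage recovers the exponent and the gradient bound
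from a Fujita-Kato theory of small solutions, based on $L^q$--$L^2$ estimates
for the Stokes semigroup and on $L^p$ bounds for the Leray projection. The
shorter account in \cite{Ga} follows the same route, and gives up the exact
rate and the uniformity in $\Omega$.

We keep the first stage, and reprove the part of it that we need. We then
integrate the equation in time, so as to write the difference between $v$ and
the heat flow of $v_0$ in $\R^2$ as the divergence of an explicit matrix field
$-B$, up to a pressure. The function $L=2\|B\|_{L^2}^2+t\|v\|_{L^2}^2$ turns out
to satisfy
\[
  L' \,\le\, (L-t)\|\nabla v\|_{L^2}^2+\frac{1-2\mu}{4t}\,L+o(t^{-2\mu})~.
\]
The logarithmic estimate forces $L$ to drop below $t$. From then on the
nonlinear term has a favorable sign, and the remaining linear inequality gives
the exact rate. The gradient is controlled by one more energy estimate.

Several ideas are borrowed from earlier work. The logarithmic estimate, its
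proof by a time shift, and its use in a Gronwall inequality for a norm of
negative order are due to Gallay and Maekawa \cite{GM}. Testing a
time-integrated parabolic equation against the solution is a form of Oleinik's
uniqueness argument for the porous medium equation, see \cite[Chapter~5]{Va}.
Comparison with the heat flow is classical in the whole space \cite{Wi}. Our
gradient bound adapts Ladyzhenskaya's estimate of the time derivative
\cite{La}, with time weights as in Danchin \cite{Da}. Large finite-energy
perturbations of small solutions in $L^{2,\infty}$ were also studied by Maekawa
\cite{Mae}; we have not had access to that article, and we claim no priority
for the endpoint $q=2$. Finally, our constants are chosen for convenience. For
convergence without a rate, when $v_0\in L^q$ for all $q\in(1,2)$, a larger
numerical range of $\alpha$ is given in \cite[Corollary~1.4]{GM}.

Section~\ref{sec2} lists the properties of $\chi\Theta$ that we need, and
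Section~\ref{sec3} contains the logarithmic estimate. The decay of
$\|v\|_{L^2}$, which is the heart of the matter, is proved in
Section~\ref{sec4}. In Section~\ref{sec5} we estimate the gradient and
conclude.

\medskip\noindent{\bf Notation.}
The hypotheses of Theorem~\ref{main} are in force throughout, so that
$|\alpha|\le1$. Elements of $L^2_\sigma(\Omega)$ and $V$ are extended by zero to
$\R^2$. The symbols $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the norm
and the scalar product of $L^2(\R^2)$, for vector or matrix fields, and
$(\nabla\varphi)_{ij}=\partial_i\varphi_j$. The letter $K$ stands for constants
which may depend on $\Omega,\chi,q,\alpha,v_0$, but never on the time parameters
$t,T,h$. Differential inequalities concern locally absolutely continuous
functions and hold almost everywhere.

\section{The truncated vortex}\label{sec2}

The field $U=\chi\Theta$ is smooth, divergence-free, and supported in $\Omega$.
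The following lemma is a variant of the computations in \cite[Section~2]{GM},
with the truncation error written in divergence form.

\begin{lem}\label{Ulem}
There is a matrix field $M(x,t)$ such that, for all
$\varphi\in C^\infty_{c,\sigma}(\Omega)$,
\begin{equation}\label{Ueq}
  \langle U\otimes U,\nabla\varphi\rangle \,=\, 0~,\qquad
  \langle\partial_tU,\varphi\rangle+\langle\nabla U+M,\nabla\varphi\rangle
  \,=\, 0~.
\end{equation}
Moreover, for all $t\ge0$,
\begin{gather}
  \|U(t)-\Theta(t)\|_{H^1(\R^2)}+\|M(t)\|+(1+t)\|\partial_tM(t)\|
  \,\le\, \frac{K}{1+t}~,\label{U1}\\
  \|U(t)\|_{L^\infty} \,\le\, \frac{1}{4\pi\sqrt{1+t}}~,\qquad
  \|\partial_tU(t)\|_{L^\infty} \,\le\, \frac{K}{(1+t)^{3/2}}~,\label{U2}\\
  \|U(t)-U(0)\|^2 \,\le\, \frac{\log(1+t)}{4\pi}~,\qquad
  \|\nabla U(t)\| \,\le\, \frac{1}{\sqrt{8\pi(1+t)}}+\frac{K}{1+t}~.\label{U3}
\end{gather}
\end{lem}

\noindent{\bf Proof.}
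Let $r=|x|$. The field $(U\cdot\nabla)U=-x|U|^2/r^2$ is the gradient of a radial
function, which gives the first identity in \eqref{Ueq}. Next, we have
$\Theta-U=x^\perp\theta$, where
\[
  \theta \,=\, \frac{1-\chi}{1+t}\,f\Bigl(\frac{r^2}{1+t}\Bigr)~,\qquad
  f(s) \,=\, \frac{1-e^{-s/4}}{2\pi s}~.
\]
Since $f$ is entire, $\theta$ is a smooth radial function supported in a fixed
disk, and $\partial_t^k\partial_x^\beta\theta=\OO((1+t)^{-1-k})$ uniformly in
$x$, for all $k$ and $\beta$. Direct differentiation gives
$\partial_t\Theta=\Delta\Theta=-x^\perp\Xi/(2(1+t))$, where
$\Xi=\curl\Theta=(4\pi(1+t))^{-1}e^{-r^2/(4(1+t))}$. Therefore
\[
  \Delta U-\partial_tU \,=\, x^\perp Q \,=\, (\nabla\psi)^\perp~,\qquad
  Q \,=\, \partial_t\theta-\Delta\theta-\frac2r\,\partial_r\theta~,\qquad
  \psi \,=\, -\int_r^\infty s\,Q(s,t)\dd s~.
\]
Integrating by parts, we obtain the second identity in \eqref{Ueq} with
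$M_{21}=-M_{12}=\psi$ and $M_{11}=M_{22}=0$. The bounds on $\theta$ give
\eqref{U1}.

The inequality $1-e^{-s}\le\sqrt s$ and the formula for $\partial_t\Theta$ imply
\eqref{U2}. As $d=e^{-r^2/(4(1+t))}-e^{-r^2/4}$ takes its values in $[0,1]$,
Frullani's integral gives
\[
  \|U(t)-U(0)\|^2 \,\le\, \frac1{2\pi}\int_0^\infty \frac{d^2}{r}\dd r
  \,\le\, \frac1{2\pi}\int_0^\infty \frac{d}{r}\dd r
  \,=\, \frac{\log(1+t)}{4\pi}~.
\]
Finally $\|\nabla\Theta\|^2=\|\Xi\|^2=(8\pi(1+t))^{-1}$, because $\div\Theta=0$.
Together with \eqref{U1}, this proves \eqref{U3}. \QED

\section{A logarithmic bound on the dissipation}\label{sec3}

We recall two standard facts. The first one is Ladyzhenskaya's inequality
\begin{equation}\label{Lady}
  \|w\|_{L^4}^4 \,\le\, \tfrac12\,\|w\|^2\|\nabla w\|^2~,\qquad
  w\in H^1(\R^2)^2~.
\end{equation}
It is obtained, with this constant, by multiplying the bounds
$|w(x)|^2\le\int_\R|w||\partial_iw|\dd x_i$ for $i=1,2$ and integrating over
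$\R^2$. The second one is the energy identity
\cite[Chapter~III, Lemma~1.2]{Te}: if $w\in X$, $G\in L^2_\loc([0,\infty);L^2)$,
and $\frac{\D}{\D t}\langle w,\varphi\rangle=\langle G-\nabla w,\nabla\varphi\rangle$
for all $\varphi\in V$, then
\begin{equation}\label{EI}
  \frac{\D}{\D t}\|w\|^2+2\|\nabla w\|^2 \,=\, 2\langle G,\nabla w\rangle~.
\end{equation}

By \eqref{NS} and \eqref{Ueq}, the perturbation $v=u-\alpha U$ satisfies, for
all $t\ge0$,
\begin{equation}\label{veq}
  \langle v(t)-v_0,\varphi\rangle \,=\,
  \int_0^t\langle F-\nabla v,\nabla\varphi\rangle\dd s~,\qquad
  F \,=\, v\otimes v+\alpha(U\otimes v+v\otimes U+M)~.
\end{equation}
We set $E(t)=\|v(t)\|^2$ and $D(t)=\|\nabla v(t)\|^2$. Estimates \eqref{Lady},
\eqref{U1}, and \eqref{U2} show that
\begin{equation}\label{Fest}
  \|v\otimes v\| \,\le\, \sqrt{ED/2}~,\qquad
  \|F-v\otimes v\| \,\le\, \frac{|\alpha|\sqrt E}{2\pi\sqrt{1+t}}+\frac{K}{1+t}~.
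\end{equation}
In particular $F\in L^2_\loc([0,\infty);L^2)$, and \eqref{veq} extends by
density from $C^\infty_{c,\sigma}(\Omega)$ to all $\varphi\in V$. Since
$\langle v\otimes v,\nabla v\rangle=0$, we deduce from \eqref{EI} that
\begin{equation}\label{energy}
  E'+D \,\le\, \|F-v\otimes v\|^2 \,\le\, \frac{E}{1+t}+\frac{K}{(1+t)^2}~.
\end{equation}
By itself, this inequality allows algebraic growth. The remedy, found in
\cite[Section~4]{GM}, is to compare $u$ with a vortex that has already spread
out.

\begin{prop}\label{logprop}
For all $T\ge0$, we have
\begin{equation}\label{log}
  \int_0^T D(t)\dd t \,\le\, K+\frac12\log(1+T)~.
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Fix $T$, and let $\ell=\log(1+T)$ and $\tilde v(t)=u(t)-\alpha U(t+T)$. The
difference $\tilde v-v$ is smooth, azimuthal, supported in $\Omega$, and has
Gaussian decay. Multiplying it by radial cut-offs, we see that it belongs to
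$X$. Thus the derivation of \eqref{energy} applies to $\tilde v$, with $1+t$
replaced by $1+t+T$. As $\int_0^T(1+t+T)^{-1}\dd t\le\log2$, Gronwall's lemma
and \eqref{U3} give
\[
  \int_0^T\|\nabla\tilde v\|^2\dd t \,\le\, 2\|\tilde v(0)\|^2+K
  \,\le\, 2\Bigl(\|v_0\|+\sqrt{\frac{\ell}{4\pi}}\,\Bigr)^2+K~.
\]
Now $v(t)=\tilde v(t)-\alpha U(t)+\alpha U(t+T)$, and
$\int_T^{2T}\|\nabla U\|^2\dd t\le K$. By Minkowski's inequality and \eqref{U3},
\[
  \Bigl(\int_0^T D\dd t\Bigr)^{1/2} \,\le\,
  K+\sqrt{\frac{\ell}{2\pi}}+\sqrt{\frac{\ell}{8\pi}}
  \,=\, K+\sqrt{\frac{9\ell}{8\pi}}~.
\]
This implies \eqref{log}, because $9/(8\pi)<1/2$. \QED

\section{Estimate for a time primitive of the momentum flux}\label{sec4}

Let $a(t)=e^{t\Delta}v_0$ be the solution of the heat equation in the whole
plane with initial data $v_0$. No boundary condition is imposed on $a$. Young's
convolution inequality gives
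$\|a(t)\|^2+t\|\nabla a(t)\|^2\le C_p\,t^{1-2/p}\|v_0\|_{L^p}^2$ for
$1\le p\le2$. We split $v_0$ into an integrable part and a part with arbitrarily
small $L^q$ norm, and apply this bound with $p=1$ and $p=q$. Since $2\mu<1$, we
find
\begin{equation}\label{heat}
  \|a(t)\|^2+t\|\nabla a(t)\|^2 \,=\, o(t^{-2\mu})~,\qquad t\to\infty~.
\end{equation}
The case $p=2$ shows that $\|\nabla a\|$ is integrable near $t=0$, so that we
can define
\begin{equation}\label{BL}
  B(t) \,=\, \int_0^t\bigl(F-\nabla v+\nabla a\bigr)\dd s~,\qquad
  L(t) \,=\, 2\|B(t)\|^2+tE(t)~.
\end{equation}

\begin{lem}\label{keylem}
Let $\gamma=(1-2\mu)/4$. There is a nonnegative continuous function $g$ on
$[1,\infty)$, with $g(t)=o(t^{-2\mu})$ as $t\to\infty$, such that
\begin{equation}\label{key}
  L' \,\le\, (L-t)\,D+\frac{\gamma}{t}\,L+g~,\qquad t\ge1~.
\end{equation}
\end{lem}

\noindent{\bf Proof.}
For $\varphi\in V\subset H^1(\R^2)^2$, the heat equation gives
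$\langle a(t)-v_0,\varphi\rangle=-\int_0^t\langle\nabla a,\nabla\varphi\rangle\dd s$.
Subtracting this from \eqref{veq}, we obtain
\[
  \langle v(t)-a(t),\varphi\rangle \,=\, \langle B(t),\nabla\varphi\rangle~,
  \qquad \varphi\in V~,\quad t\ge0~.
\]
For almost every $t$ we may take $\varphi=v(t)$, whence
$\langle B,\nabla v\rangle=E-\langle a,v\rangle$. The function $Y=\|B\|^2$
therefore satisfies the identity
\begin{equation}\label{Yid}
  Y'+2E \,=\, 2\langle a,v\rangle+2\langle B,F+\nabla a\rangle~.
\end{equation}
We estimate $F$ by \eqref{Fest}, and we apply Young's inequality to each of the
four resulting terms:
\begin{align*}
  2\|a\|\sqrt E \,&\le\, \frac E4+4\|a\|^2~,\\
  2\sqrt Y\sqrt{ED/2} \,&\le\, \frac E2+DY~,\\
  2\sqrt Y\,\frac{|\alpha|\sqrt E}{2\pi\sqrt t} \,&\le\,
    \frac E4+\frac{\alpha^2}{\pi^2t}\,Y~,\\
  2\sqrt Y\Bigl(\frac Kt+\|\nabla a\|\Bigr) \,&\le\,
    \frac{\gamma}{2t}\,Y+\frac{2t}{\gamma}\Bigl(\frac Kt+\|\nabla a\|\Bigr)^2~.
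\end{align*}
By assumption $\alpha^2\le4\gamma$, so that $\alpha^2/\pi^2\le\gamma/2$. Hence
\begin{equation}\label{Yineq}
  Y'+E \,\le\, \Bigl(D+\frac\gamma t\Bigr)Y
  +K\Bigl(\|a\|^2+t\|\nabla a\|^2+\frac1t\Bigr)~.
\end{equation}
On the other hand, \eqref{energy} implies that $(tE)'\le 2E-tD+K/t$. We add
twice \eqref{Yineq} to this inequality. The terms $2E$ cancel, and since
$2Y\le L$ we arrive at \eqref{key} with $g=K(\|a\|^2+t\|\nabla a\|^2+1/t)$. By
\eqref{heat}, this function is $o(t^{-2\mu})$. \QED

\begin{prop}\label{decay}
We have $E(t)=o(t^{-2\mu})$ as $t\to\infty$.
\end{prop}

\noindent{\bf Proof.}
Choose $t_1\ge1$ such that $g\le1/8$ on $[t_1,\infty)$, and recall that
$\gamma\le1/4$. Suppose that $L(t)\ge t$ for all $t\ge t_1$. Then \eqref{key}
gives $L'/L\le D+3/(8t)$, and \eqref{log} implies that $L(t)\le Kt^{7/8}$, a
contradiction. Thus $L(t_0)<t_0$ for some $t_0\ge t_1$.

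After time $t_0$, and as long as $L(t)\le t$, inequality \eqref{key} gives
$L'\le\gamma+g\le3/8$, so that $L(t)-t$ decreases. Consequently $L(t)<t$ for all
$t\ge t_0$. On $[t_0,\infty)$ we may therefore discard the first term in the
right-hand side of \eqref{key}, and we find
\[
  tE(t) \,\le\, L(t) \,\le\,
  t^\gamma\Bigl(L(t_0)+\int_{t_0}^t s^{-\gamma}g(s)\dd s\Bigr)
  \,=\, o(t^{1-2\mu})~,
\]
because $\gamma<1-2\mu$. \QED

\section{Estimate for the velocity gradient}\label{sec5}

According to \eqref{energy}, a bound on $\partial_tv$ yields a bound on $D$.
We estimate the time derivative by the method of \cite{La,Da}, using
difference quotients so that no regularity beyond $v\in X$ is required.

\begin{prop}\label{grad}
For $T\ge1$, let $\sigma=T^{-1}+\sup_{t\ge T}E(t)$. Then $v(2T)\in V$ and
$D(2T)\le K\sigma/T$.
\end{prop}

\noindent{\bf Proof.}
By Proposition~\ref{decay} the function $E$ is bounded, so that $\sigma\le K$.
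Integrating \eqref{energy} and then using \eqref{Fest}, we obtain
\begin{equation}\label{avg}
  \int_T^{3T}\bigl(D+\|F\|^2\bigr)\dd t \,\le\, K\sigma~.
\end{equation}
Let $h\in(0,1]$. We write $\delta_hw(t)=(w(t+h)-w(t))/h$ and set $z=\delta_hv$.
Taking the difference of \eqref{veq} at times $t+h$ and $t$, with
$\varphi=z(t)$, we find
\begin{equation}\label{z1}
  \|z\|^2 \,\le\, m\,\|\nabla z\|~,\qquad\hbox{where}\quad
  m(t) \,=\, \frac1h\int_t^{t+h}\|F-\nabla v\|\dd s~.
\end{equation}
Jensen's inequality and \eqref{avg} show that $\int_T^{2T}m^2\dd t\le K\sigma$.

Next, we have
\[
  \delta_h(v\otimes v) \,=\, z\otimes v(t+h)+v(t)\otimes z~,\qquad
  \delta_h(U\otimes v) \,=\, U(t+h)\otimes z+(\delta_hU)\otimes v(t)~.
\]
For $t\in[T,2T]$, it follows from \eqref{Lady}, \eqref{U1}, \eqref{U2}, and the
boundedness of $E$ that
\begin{align*}
  \|\delta_hF\|^2 \,&\le\,
  K\Bigl(\sqrt{D(t)}+\sqrt{D(t+h)}\Bigr)\|z\|\|\nabla z\|
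  +\frac KT\,\|z\|^2+\frac{K\sigma}{T^3}\\
  &\le\, \frac12\|\nabla z\|^2+k\|z\|^2+\frac{K\sigma}{T^3}~,
\end{align*}
where $k(t)=K(D(t)+D(t+h)+1/T)$. Note that $\int_T^{2T}k\dd t\le K$ by
\eqref{avg}. Identity \eqref{EI}, with $w=z$ and $G=\delta_hF$, gives
$(\|z\|^2)'+\|\nabla z\|^2\le\|\delta_hF\|^2$. In view of \eqref{z1}, the
function $\zeta=(t-T)^2\|z\|^2$ thus satisfies on $[T,2T]$
\[
  \zeta' \,\le\, 2(t-T)m\|\nabla z\|-\frac12(t-T)^2\|\nabla z\|^2
  +k\zeta+\frac{K\sigma}{T} \,\le\, k\zeta+2m^2+\frac{K\sigma}{T}~.
\]
Since $\zeta(T)=0$, Gronwall's lemma yields $T^2\|z(2T)\|^2\le K\sigma$.

We now average \eqref{energy} over $[2T,2T+h]$. As
$|\delta_hE(2T)|\le2\sqrt\sigma\,\|z(2T)\|$, we get
\[
  \frac1h\int_{2T}^{2T+h}D\dd t \,\le\,
  2\sqrt\sigma\,\|z(2T)\|+\frac{K\sigma}{T} \,\le\, \frac{K\sigma}{T}~,
\]
uniformly in $h$. Hence there are times $t_n\to2T$ such that $v(t_n)\in V$ and
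$D(t_n)\le K\sigma/T$. Since $v(t_n)\to v(2T)$ in $L^2$, the claim follows by
weak compactness in $V$ and lower semicontinuity. \QED

\bigskip\noindent{\bf Proof of Theorem~\ref{main}.}
Proposition~\ref{decay} and Proposition~\ref{grad} with $T=t/2$ show that
$E(t)+tD(t)=o(t^{-2\mu})$, because $2\mu<1$. Moreover
$u-\alpha\Theta=v+\alpha(U-\Theta)$, and by \eqref{U1} the last term contributes
$\OO(t^{-1/2})=o(t^{-\mu})$ to the left-hand side of \eqref{conv}. This proves
Theorem~\ref{main}, and with it Theorem~\ref{GMthm}. \QED

\begin{thebibliography}{99}

\bibitem{BM} W.~Borchers and T.~Miyakawa, $L^2$ decay for Navier-Stokes flows in
unbounded domains, with application to exterior stationary flows,
{\it Arch. Rational Mech. Anal.} {\bf 118} (1992), 273--295.

\bibitem{Ca} A.~Carpio, Asymptotic behavior for the vorticity equations in
dimensions two and three, {\it Comm. Partial Differential Equations} {\bf 19}
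(1994), 827--872.

\bibitem{Da} R.~Danchin, On the decay and Gevrey regularity of the solutions to
the Navier-Stokes equations in general two-dimensional domains,
arXiv:2304.08036.

\bibitem{Ga} Th.~Gallay, Long-time asymptotics for the Navier-Stokes equation in
a two-dimensional exterior domain, {\it Journ\'ees \'Equations aux d\'eriv\'ees
partielles} (2012), Expos\'e III; arXiv:1212.1582.

\bibitem{GM} Th.~Gallay and Y.~Maekawa, Long-time asymptotics for
two-dimensional exterior flows with small circulation at infinity,
{\it Anal. PDE} {\bf 6} (2013), 973--991. Numbering refers to arXiv:1202.4969.

\bibitem{GW} Th.~Gallay and C.~E.~Wayne, Global stability of vortex solutions of
the two-dimensional Navier-Stokes equation, {\it Comm. Math. Phys.} {\bf 255}
(2005), 97--129.

\bibitem{GK} Y.~Giga and T.~Kambe, Large time behavior of the vorticity of
two-dimensional viscous flow and its application to vortex formation,
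{\it Comm. Math. Phys.} {\bf 117} (1988), 549--568.

\bibitem{IKL} D.~Iftimie, G.~Karch, and C.~Lacave, Self-similar asymptotics of
solutions to the Navier-Stokes system in two dimensional exterior domain,
arXiv:1107.2054.

\bibitem{KO} H.~Kozono and T.~Ogawa, Decay properties of strong solutions for
the Navier-Stokes equations in two-dimensional unbounded domains,
{\it Arch. Rational Mech. Anal.} {\bf 122} (1993), 1--17.

\bibitem{KY} H.~Kozono and M.~Yamazaki, Local and global unique solvability of
the Navier-Stokes exterior problem with Cauchy data in the space $L^{n,\infty}$,
{\it Houston J. Math.} {\bf 21} (1995), 755--799.

\bibitem{La} O.~A.~Ladyzhenskaya, {\it The Mathematical Theory of Viscous
Incompressible Flow}, 2nd edition, Gordon and Breach, 1969.

\bibitem{Mae} Y.~Maekawa, On asymptotic stability of global solutions in the
weak $L^2$ space for the two-dimensional Navier-Stokes equations,
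{\it Analysis} {\bf 35} (2015), 245--257.

\bibitem{Ma} K.~Masuda, Weak solutions of Navier-Stokes equations,
{\it Tohoku Math. J.} {\bf 36} (1984), 623--646.

\bibitem{Te} R.~Temam, {\it Navier-Stokes Equations: Theory and Numerical
Analysis}, North-Holland, 1977.

\bibitem{Va} J.~L.~V\'azquez, {\it The Porous Medium Equation: Mathematical
Theory}, Oxford University Press, 2007.

\bibitem{Wi} M.~Wiegner, Decay results for weak solutions of the Navier-Stokes
equations on $\R^n$, {\it J. London Math. Soc.} (2) {\bf 35} (1987), 303--313.

\end{thebibliography}

\end{document}
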